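\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Five-Dimensional Mechanics of Colliding Particles and Uniqueness of
the Total Momentum in the Magueijo-Smolin Doubly Special Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a five-dimensional singular Lagrangian for any number of
colliding massive and massless particles, with linearly realized Poincar\'e
group. A single gauge yields the Magueijo-Smolin dispersion relation, the
nonlinear transformations of momenta, and a conservation law for collisions.
We then prove the converse. Take any reversible set of reactions that is
covariant under the Magueijo-Smolin transformations and in which the species
are linked by non-collinear elastic collisions. Either all its reactions are
solutions of the five-dimensional mechanics, or it admits a perpetuum mobile.
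No composition law, associativity, continuity or conserved quantity is
assumed, and one elastic event per link suffices. For nonlinear composition
laws such as Snyder's, four particles can give themselves an arbitrary boost.
\end{abstract}

\maketitle
{\bf Keywords:} Doubly special relativity, Constrained systems, Composition
of momenta

\section{Introduction}

Doubly special relativity (DSR) supplements the speed of light with a second
observer-independent scale \cite{ac,ms}. In the Magueijo-Smolin (MS) version
\cite{ms}, a particle obeys
\begin{equation}\label{disp}
p^2=-m^2c^2(1+\zeta p^0)^2,
\end{equation}
and the Lorentz group acts on its momentum by
\begin{equation}\label{ms}
p'^\mu=\frac{\Lambda^\mu{}_\nu p^\nu}{1+\zeta(p^0-\Lambda^0{}_\nu p^\nu)}.
\end{equation}
We use the signature $(-,+,+,+)$ and the sign $\zeta<0$ chosen by MS, so that
$0<p^0<1/|\zeta|$. The variable
\begin{equation}\label{k}
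k^\mu=\frac{p^\mu}{1+\zeta p^0},\qquad p^\mu=\frac{k^\mu}{1-\zeta k^0},
\end{equation}
transforms linearly and runs over the ordinary positive-energy shell
$k^2=-m^2c^2$. The energy $p^0$ is an increasing function of $k^0$.

Rizzuti and Deriglazov \cite{rd} derived (\ref{disp}) and (\ref{ms}) by
fixing a gauge in an $SO(1,4)$-invariant mechanics. Their model and its later
variant \cite{rv} describe one free massive particle. Other five-dimensional
constructions are given in \cite{mcs,gkkl,dr}, and a many-particle one in the
Snyder basis in \cite{lmu}. The question which motivated \cite{rd} was left
unanswered there: what is the total momentum of several MS particles?

Covariance alone does not decide it. Judes and Visser \cite{jv} selected
$\sum_ik_i$ by requiring a symmetric and associative binary composition law,
and set other possibilities aside. Covariant laws without these properties,
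the Snyder law among them, have been studied since \cite{bf,ims,ccr}.
Banburski \cite{ban} showed that noncommutativity lets a decay followed by
recombination change the total momentum. He also raised the possibility of an
analogous effect due to nonassociativity. Recent work \cite{smf} stresses
that the physical content of a deformation lies in its many-particle sector.

The aim of the present work is to extend the mechanics of \cite{rd} to
collisions and to prove that the extension is forced. Our main result,
Theorem 1, is a dichotomy for arbitrary lists of reactions. Under the
hypotheses stated there, either a weighted sum $\sum_iz_ik_i$ is conserved, or
finitely many collisions can give a particle any prescribed momentum while the
momenta of all other participants are restored.

Related results in ordinary relativity assume more. Derivations of momentum
conservation from the relativity principle \cite{erp,sp} start from a
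conserved additive energy; an operational construction from elastic
collisions is given in \cite{har}. The classification of collision invariants
\cite{ck} starts from the usual conservation law and uses all collisions
allowed by it. The Coleman-Mandula theorem \cite{cm} starts from translation
invariance. Here the existence of a conserved quantity is part of the
conclusion.

In Section II we give the Lagrangian and analyze its constraints. In Section
III we fix the DSR gauge. Section IV proves the converse, and Section V treats
binary composition laws. Section VI discusses the hypotheses.

\section{$ISO(1,3)$\,-invariant mechanics}

A conservation law at a collision vertex comes from translations. We
therefore retain the local symmetry of \cite{rd}, but replace $SO(1,4)$ by the
Poincar\'e group, realized by $5\times5$ matrices. We shall see in Section IV
that $SO(1,4)$ cannot be kept once the particles collide.

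Each species $a$ has a mass $m_a\ge0$ and a weight $z_a>0$. A particle is
described by $x^A=(x^\mu,x^4)$, with $x^4>0$, and by auxiliary variables $g$,
$\lambda$. With $Dx^A=\dot x^A-gx^A$, its Lagrangian is
\begin{equation}\label{L}
L=\frac12\eta_{\mu\nu}Dx^\mu Dx^\nu+\lambda Dx^4-\frac{z^2m^2c^2}{2(x^4)^2}.
\end{equation}
The action is the sum of $\int d\tau L$ over all lines of a collision graph.
Lines that meet at a vertex are required to end on a common ray of the
five-dimensional space. That is, they share the value of
$y^\mu=x^\mu/x^4$, which is varied freely.

The action has the global symmetry
\begin{equation}\label{glob}
x'^\mu=\Lambda^\mu{}_\nu x^\nu+d^\mu x^4,\qquad x'^4=x^4,
\end{equation}
with $\lambda'=\lambda-d_\mu\Lambda^\mu{}_\nu Dx^\nu-\frac12d^2Dx^4$. On each
line separately it has the local symmetry
\begin{equation}\label{loc}
\begin{gathered}
\frac{d\tau'}{d\tau}=\gamma^2,\qquad x'^A=\gamma x^A,\\
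g'=\frac{\dot\gamma}{\gamma^3}+\frac{g}{\gamma^2},\qquad
\lambda'=\frac{\lambda}{\gamma},
\end{gathered}
\end{equation}
where $\gamma(\tau)>0$. Indeed, $Dx^A\to Dx^A/\gamma$ and $L\to L/\gamma^2$,
while rays are unchanged.

We apply the Dirac procedure \cite{pd}. The momenta are $p_\mu=Dx_\mu$,
$p_4=\lambda$ and $p_\lambda=p_g=0$. The second-class pair $p_4-\lambda$,
$p_\lambda$ eliminates $\lambda$ and $p_\lambda$. What remains is
\begin{equation}
\begin{gathered}
H=\tfrac12T_2+gT_1+vp_g,\\
T_1=p_Ax^A,\qquad T_2=p^\mu p_\mu+\frac{z^2m^2c^2}{(x^4)^2},
\end{gathered}
\end{equation}
where $v$ is a multiplier. Preservation of $p_g=0$ gives $T_1=0$, and
preservation of $T_1=0$ gives $T_2=0$. Since $\{T_1,T_2\}=2T_2$, the procedure
ends here and the three constraints are first class. Each particle has
$12-2\times3=6$ physical phase-space variables.

The equations of motion contain
\begin{equation}
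\dot x^\mu=p^\mu+gx^\mu,\quad \dot x^4=gx^4,\quad \dot p^\mu=-gp^\mu.
\end{equation}
The combinations $y^\mu$ and $K^\mu=x^4p^\mu$ are unaffected by the
rescalings in (\ref{loc}), and they obey
\begin{equation}\label{phys}
\dot K^\mu=0,\qquad \dot y^\mu=\frac{K^\mu}{(x^4)^2},\qquad K^2=-z^2m^2c^2.
\end{equation}
Thus the physical sector of a line is an ordinary relativistic particle. We
take the branch $K^0>0$.

At an endpoint, the variation of the action leaves the term
\begin{equation}
\pm p_A\delta x^A=\pm\Big(T_1\frac{\delta x^4}{x^4}+K_\mu\delta y^\mu\Big).
\end{equation}
The first part vanishes by the constraint. Since $\delta y^\mu$ is common to
all lines at the vertex, we obtain
\begin{equation}\label{vert}
\sum_{\rm in}K_i^\mu=\sum_{\rm out}K_i^\mu.
\end{equation}
Conversely, any on-shell momenta satisfying (\ref{vert}) are realized by
straight lines through one point $y^\mu$.

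\section{DSR gauge}

On each line we impose
\begin{equation}\label{gauge}
x^4(1+\zeta p^0)=z.
\end{equation}
This is equivalent to $x^4=z-\zeta K^0$, whose right side is a positive
constant. Hence every solution is brought to this gauge by exactly one
$\gamma(\tau)$, and $g=0$ follows. Massless particles are included. In
\cite{rd} the gauge is $p^4=mc(1+\zeta p^0)$, which does not fix the scale
when $m=0$.

In the gauge (\ref{gauge}) the constraint $T_2=0$ becomes (\ref{disp}).
Translations preserve the gauge. A Lorentz transformation must be accompanied
by a rescaling, as in \cite{rd}, so that $p'=\Lambda p/\gamma$ and
$x'^4=\gamma x^4$. Requiring (\ref{gauge}) for the new variables gives
\begin{equation}
\gamma=1+\zeta(p^0-\Lambda^0{}_\nu p^\nu),
\end{equation}
and we recover (\ref{ms}) for each particle. Finally $K=zk$, so the vertex
condition becomes
\begin{equation}\label{cons}
\sum_{\rm in}\frac{z_ip_i^\mu}{1+\zeta p_i^0}
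=\sum_{\rm out}\frac{z_ip_i^\mu}{1+\zeta p_i^0}.
\end{equation}

For $z_i=1$ this is the law of \cite{jv}, where weighted sums are also
mentioned. The rule of \cite{ms2,gl} for composite bodies is contained in it
as well. Put $Z=\sum z_i$ and $K=\sum z_ik_i$. Then $P=K/(1-\zeta K^0/Z)$
transforms by (\ref{ms}) with $\zeta/Z$ in place of $\zeta$, so the bound on
$P^0$ grows with the number of constituents.

\section{Uniqueness of the total momentum}

We now forget the Lagrangian and keep only (\ref{disp}) and (\ref{ms}). We
label momenta by the variable $k$ of (\ref{k}). Let $H_a$ be the shell of
species $a$, and let $G$ be the proper orthochronous Lorentz group.

A \emph{state} is a finite formal sum of particles $[a,k]$, $k\in H_a$. A
\emph{collision law} $\mathcal R$ is any set of reactions $X\to Y$ between
states, elastic or not. Whether a reaction is allowed depends only on its
participants. We call an elastic event
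\begin{equation}\label{event}
[a,k]+[b,l]\to[a,k']+[b,l']
\end{equation}
\emph{oblique} if $\Pi_a={\rm span}(k,k')$ and $\Pi_b={\rm span}(l,l')$ are
two-dimensional and distinct. In ordinary kinematics this says that the
center-of-mass scattering angle is neither $0$ nor $\pi$. We assume:

(i) \emph{Covariance.} If $X\to Y$ is in $\mathcal R$, so is
$\Lambda X\to\Lambda Y$ for all $\Lambda\in G$, each particle being
transformed by (\ref{ms}).

(ii) \emph{Reversibility.} If $X\to Y$ is in $\mathcal R$, so is $Y\to X$.

(iii) \emph{Interaction.} Join $a$ and $b$ (possibly $a=b$) by an edge if
$\mathcal R$ contains at least one oblique event (\ref{event}). The resulting
graph on the species is connected and has an edge.

\noindent Conditions (i) and (ii) hold for every law that equates covariantly
defined initial and final total momenta, however these are defined.

We write $X\Rightarrow Y$ if there are finitely many reactions $X_j\to Y_j$
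in $\mathcal R$ with
\begin{equation}\label{cat}
Y-X=\sum_j(Y_j-X_j).
\end{equation}
To see what this means, put $C=\sum_jX_j$. Carrying out the listed collisions
turns $X+C$ into $X+\sum_jY_j=Y+C$. So $X$ is converted into $Y$, and the list
$C$ of auxiliary species and momenta is recovered exactly. No particle
collides twice, so the collisions can take place far apart. A \emph{perpetuum
mobile} is a relation $X\Rightarrow Y$ in which $Y$ is obtained from a
nonempty $X$ by raising the energy of every particle.

\medskip\noindent{\bf Theorem 1.} {\it Under (i)--(iii), exactly one of the
following holds.

(I) There are real numbers $z_a\ne0$, unique up to a common factor, such that
$K=\sum z_ik_i$ is conserved in every reaction of $\mathcal R$. For states
with the same number of particles of each species, $X\Rightarrow Y$ if and
only if $K(X)=K(Y)$.

(II) $X\Rightarrow Y$ for any two states with the same number of particles of
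each species.

There is no perpetuum mobile if and only if (I) holds with all $z_a$ of one
sign, that is, if and only if all reactions are solutions of the mechanics
(\ref{L}) for some positive weights.}

\medskip
Let $\mathcal A$ be the free abelian group on the symbols $[a,k]$, modulo the
relations $X=Y$ for the reactions of $\mathcal R$.\footnote{Describing
conversions with reusable auxiliaries by such a group is a standard device;
see \cite{fr}.} Let $F_a(k)\in\mathcal A$ be the class of $[a,k]$. By (ii),
$X\Rightarrow Y$ holds exactly when $X$ and $Y$ have the same class. Our task
is to compute the functions $F_a$. Since $\mathcal A$ carries no topology, no
regularity will be used.

\subsection{Geometry of the shells}

In the lemmas, a \emph{shell} is a set $k^2=-M^2$, $M\ge0$, with $k^0$ of one
fixed sign, positive or negative. It is connected. A \emph{chord} is a
spacelike difference of two points of one shell. Two such points are linearly
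independent exactly when their difference is spacelike. We use three
elementary facts.

(a) Let $k,l$ be independent vectors on shells with masses $M_1,M_2$. They
span a timelike plane $\Pi$, and $|k\cdot l|>M_1M_2$. The group $G$ is
transitive on the pairs from these shells with a given value of $k\cdot l$.
The stabilizer of the pair is the circle group $R_\Pi$ of rotations fixing
$\Pi$ pointwise. All this is seen in the rest frame of the timelike
combination $k\pm l$.

(b) Every triangle in a spacelike plane can be translated so that its vertices
lie on a given shell. If $r$ is its circumradius, place the circumcenter at
$\sqrt{M^2+r^2}\,U$, where $U$ is a suitably oriented unit timelike vector
orthogonal to the plane. In particular, every spacelike vector is a chord of
every shell.

(c) A nonzero $G$-invariant additive subgroup of $\mathbb R^4$ is all of
$\mathbb R^4$. Indeed, it contains a vector with nonzero spatial part.
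Differences of its rotated copies fill a ball in the hyperplane $q^0=0$. So
the subgroup contains this hyperplane and a boosted copy of it, and these two
generate $\mathbb R^4$. In particular, the orbit of any nonzero vector
generates $\mathbb R^4$, and so do the chords.

\medskip\noindent{\bf Lemma 1.} {\it Let $F$ map a shell into $\mathcal A$,
and let $t>0$. If $F(k)-F(k')$ has the same value for all pairs with
$(k-k')^2=t$, then $F$ is constant.}

\smallskip\noindent{\it Proof.} Call this value $\delta$. Exchanging $k$ and
$k'$ gives $2\delta=0$. An equilateral triangle, which exists by (b), gives
$3\delta=0$. Hence $\delta=0$. By (a) and (b), every pair with
$0<(k-k')^2<4t$ is the base of an inscribed isosceles triangle with squared
legs $t$, so $F(k)=F(k')$ for such pairs. Given $k$, choose $k'$ with
$(k-k')^2=t$. Then $F$ equals $F(k')$ on a neighborhood of $k$. So $F$ is
locally constant, and therefore constant. $\square$

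\medskip
The next lemma is the central step. It is a theorem on collision invariants at
a single collision energy.

\medskip\noindent{\bf Lemma 2.} {\it Let $F_1,F_2$ map two shells into
$\mathcal A$, and let $\sigma$ be the scalar product of some independent pair
from these shells. Suppose that $F_1(k)+F_2(l)$ depends only on $k+l$ for
pairs with $k\cdot l=\sigma$. Then there are constants $c_1,c_2$ and an
additive map $\Phi:\mathbb R^4\to\mathcal A$ such that $F_i=c_i+\Phi$ on the
respective shells.}

\smallskip\noindent{\it Proof. Step 1.} For a spacelike $q$, all pairs with
$k-k'=l'-l=q$ are given by
\begin{equation}
\begin{aligned}
k&=u+q/2,& k'&=u-q/2,\\
l&=v-q/2,& l'&=v+q/2.
\end{aligned}
\end{equation}
Here $u,v$ are orthogonal to $q$ and have the time orientations of their
shells, with $u^2=-M_1^2-q^2/4$ and $v^2=-M_2^2-q^2/4$. Each of $u,v$ is thus
labelled by a point of the hyperbolic plane of timelike lines in $q^\perp$. We
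have $k+l=k'+l'$ and $k\cdot l=k'\cdot l'=u\cdot v-q^2/4$.

Since $|\sigma|>M_1M_2$, there is $\epsilon>0$ such that, for
$0<q^2<\epsilon$, the number $\sigma+q^2/4$ has the sign of $\sigma$ and
\begin{equation}
\cosh\rho=\frac{|\sigma+q^2/4|}{\sqrt{(M_1^2+q^2/4)(M_2^2+q^2/4)}}
\end{equation}
defines a distance $\rho>0$. The condition $k\cdot l=\sigma$ says that $u$ and
$v$ are at distance $\rho$. For every such pair the hypothesis gives
\begin{equation}\label{breit}
F_1(k)-F_1(k')=F_2(l')-F_2(l).
\end{equation}
The left side depends on $u$ and the right side on $v$. Any two points $u$ at
distance less than $2\rho$ have a common $v$ at distance $\rho$ from both. So
the left side is independent of $u$, and then the right side is independent of
$v$. Denote their common value by $\varphi(q)$, and put $\varphi(0)=0$.
Clearly $\varphi(-q)=-\varphi(q)$.

{\it Step 2.} By (b),
\begin{equation}\label{add}
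\varphi(q_1+q_2)=\varphi(q_1)+\varphi(q_2)
\end{equation}
whenever $q_1,q_2$ span a spacelike plane and the three squared lengths are
less than $\epsilon$. The same holds for collinear $q_1,q_2$ with nonzero sum.
To see this, take a small $r$ that spans a spacelike plane with them, and
expand $\varphi(q_1+q_2+r)$ as $\varphi(q_1+q_2)+\varphi(r)$ and as
$\varphi(q_1)+\varphi(q_2+r)$.

Extend $\varphi$ to all spacelike vectors by $\varphi(q)=n\varphi(q/n)$, with
$n$ a large integer. By the collinear case this is independent of $n$ and
agrees with the previous definition. The extension is additive on every
spacelike subspace.

{\it Step 3.} Fix a spacelike $e$ with $e^0>0$. For $q^0=0$ and real $s$,
define $\Phi(q+se)=\varphi(q)+\varphi(se)$. This is an additive map on
$\mathbb R^4$. In the connected set $W$ of spacelike vectors with positive
time component, call $e'$ good if $\varphi=\Phi$ on the line $\mathbb Re'$.
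The vector $e$ is good.

Suppose that $e',e''\in W$ span a spacelike plane. This plane is also spanned
by either of them together with a vector of zero time component. Both
$\varphi$ and $\Phi$ are additive on it, so $e'$ is good if and only if $e''$
is. Every $e'$ has such a partner $e''$, which also serves all vectors near
$e'$. Hence goodness is locally constant on $W$, and all of $W$ is good.

Thus $\varphi=\Phi$ on all spacelike vectors. The functions $F_i-\Phi$ take
equal values at the ends of short chords, and by Lemma 1 they are constant.
$\square$

\medskip\noindent{\bf Lemma 3.} {\it Let $\Pi_1\ne\Pi_2$ be timelike planes.
The group generated by $R_{\Pi_1}$ and $R_{\Pi_2}$ is $G$ if
$\Pi_1\cap\Pi_2=0$. It is the stabilizer of $e$ if
$\Pi_1\cap\Pi_2=\mathbb Re$.}

\smallskip\noindent{\it Proof.} The generated group is the connected Lie
subgroup whose real Lie algebra $\mathfrak h$ is generated by the rotation
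generators $J_1,J_2$. Identify $so(1,3)$ with $\mathbb C^3$ equipped with the
cross product, and normalize $J_1\cdot J_1=J_2\cdot J_2=1$. As
$J_2\ne\pm J_1$, the vector $J_3=J_1\times J_2$ is nonzero. With
$\omega=J_1\cdot J_2$ we have
\begin{equation}\label{lie}
J_1\times J_3=\omega J_1-J_2,\qquad J_2\times J_3=J_1-\omega J_2.
\end{equation}
As a bivector, $J_i$ is the area element of $\Pi_i^\perp$, and
${\rm Im}\,\omega$ is a fixed nonzero multiple of
$\epsilon^{\mu\nu\alpha\beta}J_{1\mu\nu}J_{2\alpha\beta}$. So $\omega$ is
nonreal exactly when $\Pi_1^\perp\cap\Pi_2^\perp=0$, which is equivalent to
$\Pi_1\cap\Pi_2=0$.

In that case (\ref{lie}) shows that $\mathfrak h$ contains $\mathbb CJ_1$ and
$\mathbb CJ_2$, hence also $\mathbb CJ_3$. Since
$\det(J_1,J_2,J_3)=1-\omega^2\ne0$, it is the whole algebra.

If $\Pi_1\cap\Pi_2=\mathbb Re$, both circles lie in the stabilizer of $e$.
This is $SO(3)$, $SO_0(1,2)$ or $ISO(2)$, a connected group of dimension
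three. It remains to check that $J_1,J_2,J_3$ are independent over
$\mathbb R$. If $J_3=\alpha J_1+\beta J_2$, the first relation in (\ref{lie})
gives $\omega J_1-J_2=\alpha\beta J_1+\beta^2J_2$. Then $\beta^2=-1$, so
$\beta$ cannot be real. $\square$

\subsection{Consequences of one collision}

\noindent{\bf Lemma 4.} {\it Let $\mathcal R$ contain an oblique event
(\ref{event}). Then either $F_a$ and $F_b$ are both constant, or
\begin{equation}
F_a(k)=c_a+\Phi_a(k),\qquad F_b(l)=c_b+\Phi_a(wl),
\end{equation}
with a nonzero additive map $\Phi_a$ and a real $w\ne0$.}

\smallskip\noindent{\it Proof.} By covariance, for all $\Lambda\in G$,
\begin{equation}\label{Delta}
\Delta(\Lambda)\equiv F_a(\Lambda k)-F_a(\Lambda k')
=F_b(\Lambda l')-F_b(\Lambda l).
\end{equation}
By (a) and Lemma 1, if one of $\Delta$, $F_a$, $F_b$ is constant, all three
are. Assume that none is.

The first expression in (\ref{Delta}) gives
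$\Delta(\Lambda h)=\Delta(\Lambda)$ for $h\in R_{\Pi_a}$. The second gives the
same for $h\in R_{\Pi_b}$. The equality therefore holds for the whole
generated group, which cannot be $G$. By Lemma 3,
$\Pi_a\cap\Pi_b=\mathbb Re$, and $\Delta(\Lambda)$ depends only on
$\Lambda e$. Write $e=\alpha k-\beta k'$.

Suppose that $\beta=0$. Then $F_a(\Lambda hk')=F_a(\Lambda k')$ for all
$\Lambda$ and all $h$ fixing $k$. We can choose $h$ so that $hk'$ and $k'$ are
independent, using a rotation if $m_a>0$ and a null rotation if $m_a=0$. Lemma
1 then makes $F_a$ constant, a contradiction. The case $\alpha=0$ is excluded
in the same way.

We may thus apply Lemma 2 to the shells $\alpha H_a$ and $-\beta H_a$, with
$F_1(\alpha n)=F_a(n)$ and $F_2(-\beta n)=-F_a(n)$ for $n\in H_a$. The result
is
\begin{equation}
F_a(n)=c_1+\Phi(\alpha n)=-c_2+\Phi(\beta n),
\end{equation}
and $\Phi\ne0$ because $F_a$ is not constant. Taking differences, we find
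$\Phi((\alpha-\beta)q)=0$ for every chord $q$. Chords generate $\mathbb R^4$,
so $\alpha=\beta$. Hence $e$ is parallel to $k-k'$, and $F_a=c_a+\Phi_a$ with
$\Phi_a$ additive and nonzero.

The same argument shows that $e$ is parallel to $l'-l$ and that
$F_b=c_b+\Phi_b$. So $k-k'=w(l'-l)$ with $w\ne0$. Equation (\ref{Delta}) now
reads $\Phi_a(wq)=\Phi_b(q)$ on the orbit of $l'-l$. By (c), this holds on all
of $\mathbb R^4$. $\square$

\subsection{Proof of Theorem 1}

By (iii) and Lemma 4, either all the $F_a$ are constant or none is. If all are
constant, the class of a state depends only on its particle numbers. This is
(II).

Suppose that none is constant. Each $\Phi_a$ is determined by $F_a$, since
chords generate $\mathbb R^4$. Choose a reference species with $z=1$, and
multiply the factors $w$ along a path from it to each other species. This gives
\begin{equation}\label{F}
F_a(k)=c_a+\Phi(z_ak),\qquad z_a\ne0,
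\end{equation}
with one nonzero additive map $\Phi$.

By (i), $G$ acts on $\mathcal A$ through $\Lambda F_a(k)=F_a(\Lambda k)$.
Hence $\Lambda\Phi(q)=\Phi(\Lambda q)$ for chords of the reference shell, and
therefore for all $q$. The kernel of $\Phi$ is then a proper invariant
subgroup of $\mathbb R^4$. By (c), $\Phi$ is injective.

Consider any reaction of $\mathcal R$, and let $Q$ be the change of $K$ in it.
By (\ref{F}), $c_*+\Phi(Q)=0$, where $c_*$ depends only on the species
involved. The transformed reaction gives $c_*+\Phi(\Lambda Q)=0$. Injectivity
yields $\Lambda Q=Q$ for all $\Lambda$, so $Q=0$. Thus $K$ is conserved.

Conversely, by (\ref{F}), two states with the same particle numbers and the
same $K$ have the same class. Each oblique event fixes $z_b/z_a$ through
$z_a(k-k')=z_b(l'-l)$, so the weights are unique up to a factor. This proves
(I), which is evidently incompatible with (II).

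In case (II), a single particle can be brought to any higher energy. In case
(I) with $z_a>0>z_b$, take a spacelike $q$ with $q^0>0$. By (b) there are
momenta with $k'-k=q/z_a$ and $l'-l=q/|z_b|$. Then $K$ is unchanged and both
energies rise, which is again a perpetuum mobile. If all $z_a>0$, raising the
energies raises $K^0$, so no perpetuum mobile exists. In this last case the
reactions obey (\ref{cons}), and by Section II they are solutions of
(\ref{L}). $\square$

\medskip\noindent{\bf Corollary.} {\it Under (i)--(iii), if $f_a$ are bounded
real functions whose sum over the particles is conserved, each $f_a$ is
constant.}

\smallskip\noindent{\it Proof.} The sum defines a homomorphism
$\mathcal A\to\mathbb R$. In case (II) there is nothing more to prove. In case
(I), $f_a(k)={\rm const}+\psi(z_ak)$ with $\psi$ additive. Every integer
multiple $nq$ of a spacelike $q$ is a chord, so $n\psi(q)$ is bounded in $n$.
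Hence $\psi(q)=0$. $\square$

\medskip
This explains why $SO(1,4)$ had to be abandoned. In the model of \cite{rd},
$u^\mu=p^\mu/p^4=k^\mu/mc$. A boost of rapidity $\chi>0$ in the $(0,4)$ plane
maps the shell into itself, with
\begin{equation}
u^0\to\tilde u^0=\frac{u^0\cosh\chi+\sinh\chi}{\cosh\chi+u^0\sinh\chi}.
\end{equation}
If a law of type (I) for massive particles were invariant under this boost, it
would conserve $\sum z_im_i\tilde u_i^0$. But $\tilde u^0$ is bounded and
nonconstant, contrary to the Corollary. So any such $SO(1,4)$-covariant law
obeying (i)--(iii) is of type (II).

\section{Binary composition laws}

Theorem 1 does not bound the number of auxiliary particles. When the
collisions are governed by a nonlinear composition law, we can dispense with
them altogether.

Let $T(k,l)$ be the total momentum of a pair of species $a,b$, written in the
linear variables, with $T(\Lambda k,\Lambda l)=\Lambda T(k,l)$. An elastic
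collision is allowed when it preserves $T$. For independent $k,l$, the vector
$T$ is fixed by the circle group of their plane. Therefore
\begin{equation}\label{T}
T=A(s)k+B(s)l,\qquad s=-k\cdot l>m_am_bc^2.
\end{equation}
We assume $A,B>0$, with no continuity, and put $w=B/A$. If $w$ is constant,
these collisions conserve $k+wl$.

\medskip\noindent{\bf Theorem 2.} {\it If $w$ is not constant, there is a
state $X$ of four particles with the following property. For every
$\Lambda\in G$, a finite sequence of binary elastic collisions among these
four particles turns $X$ into $\Lambda X$.}

\smallskip\noindent{\it Proof.} Take independent vectors $k_1,k_3\in H_a$ and
$l_2,l_4\in H_b$, and write $w_{ij}=w(-k_i\cdot l_j)$. We first show that they
can be chosen with
\begin{equation}\label{cycle}
w_{12}w_{34}\ne w_{14}w_{32}.
\end{equation}
There is a point $s_0$ at which $w$ is not locally constant. Put
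\begin{equation}
\begin{aligned}
k_{1,3}&=(M\cosh\chi,\,\pm r,\,0,\,M\sinh\chi),\\
l_{2,4}&=(M',\,0,\,\pm r,\,0),
\end{aligned}
\end{equation}
where $M^2=m_a^2c^2+r^2$ and $M'^2=m_b^2c^2+r^2$. Choose $r>0$ so small that
$MM'<s_0$, and set $\cosh\chi=s_0/(MM')$. The four vectors are independent, and
all $-k_i\cdot l_j$ equal $s_0$. Since $k_1,l_2,l_4$ are independent, we can
move $k_1$ on its shell so as to keep $k_1\cdot l_4$ and give $-k_1\cdot l_2$
any value near $s_0$. Choosing a value with $w_{12}\ne w(s_0)$ gives
(\ref{cycle}). Let $X$ be this state.

Put $t_{ij}=k_i+w_{ij}l_j$, a timelike vector parallel to $T(k_i,l_j)$. We have
\begin{equation}
\begin{aligned}
t_{12}-t_{14}&=w_{12}l_2-w_{14}l_4,\\
t_{32}-t_{34}&=w_{32}l_2-w_{34}l_4.
\end{aligned}
\end{equation}
By (\ref{cycle}), the $t_{ij}$ span $l_2$ and $l_4$, hence all of
$\mathbb R^4$. So the timelike planes $\Pi_1={\rm span}(t_{12},t_{34})$ and
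$\Pi_2={\rm span}(t_{14},t_{32})$ intersect only in $0$.

A rotation $h\in R_{\Pi_1}$ fixes the total momenta of the pairs $(12)$ and
$(34)$. Two allowed collisions therefore turn $X$ into $hX$. For
$h\in R_{\Pi_2}$ the same is achieved with the pairs $(14)$ and $(32)$.

If $X$ can be turned into $h_1X$ and into $h_2X$, covariance allows $h_1X$ to
be turned into $h_1h_2X$. So every element of the group generated by the two
circles is attainable. By Lemma 3, this group is $G$. $\square$

\medskip
As an example, take the Snyder law \cite{bf,ban} with scale $\kappa$,
\begin{equation}
k\oplus l=l+\Big[\frac{l_4}{\kappa}
-\frac{k\cdot l}{\kappa(\kappa+k_4)}\Big]k,
\end{equation}
where $k_4=\sqrt{\kappa^2-k^2}$ and $l_4=\sqrt{\kappa^2-l^2}$. Here $B=1$ and
$A$ increases with $s$. Four particles can thus bring all their MS energies
arbitrarily close to $1/|\zeta|$, with no external input.

Commutativity does not prevent this. The commutative law
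\begin{equation}
k\oplus l=k+l+\kappa^{-4}(k\cdot l)(k^2k+l^2l)
\end{equation}
has $w=(\kappa^4+sm_b^2c^2)/(\kappa^4+sm_a^2c^2)$, which is not constant for
$m_a\ne m_b$. At the level of momenta, this supplies the effect of
nonassociativity alone that was contemplated in \cite{ban}. Theorem 2 is a
kinematical statement: it presupposes that the particles can meet repeatedly,
as they do in a gas.

\section{Concluding Remarks}

We have extended the five-dimensional derivation of the MS rules from one free
massive particle to arbitrary collisions of massive and massless particles.
The list of rules is completed by the conservation law (\ref{cons}). Under
(i)--(iii), every other possibility leads to a perpetuum mobile.

In \cite{rd} the scale $\zeta$ enters only through the gauge, and the same is
true here. Theorem 1 shows that a different Lagrangian cannot change the
resulting collision kinematics. Any admissible law conserves $\sum z_ik_i$,
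which does not contain $\zeta$ when expressed through the linearly
transforming momenta. The proofs apply unchanged to any nonlinear realization
whose shells are mapped equivariantly onto the ordinary ones, with the energy
an increasing function of $k^0$.

We finish with a comment on the hypotheses. Obliqueness cannot be dropped.
Take two massive species with four-velocities $u,v$, and allow the collinear
collisions that preserve $\nu_au^\mu u^\nu+\nu_bv^\mu v^\nu$, where
$\nu_a\ne\nu_b$ are positive constants. This law is covariant and reversible.
It has no perpetuum mobile, since the $00$ component is conserved. In terms of
rapidities, it allows $\theta_{a,b}\to-\theta_{a,b}$ whenever
$\nu_a\sinh2\theta_a=-\nu_b\sinh2\theta_b$. Conservation of a weighted sum of
the $k_i$ would make $\sinh\theta_a/\sinh\theta_b$ constant along this family.
Then $\cosh\theta_a/\cosh\theta_b$ would be constant, and equal to $1$ by the
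limit $\theta_{a,b}\to0$. This would force $\nu_a=\nu_b$.

Reversibility serves to exclude dissipation, such as the law that allows any
loss of a future-directed $K$.

Finally, (i) requires each momentum to transform by (\ref{ms}) independently
of the others. This is not so in $\kappa$-Poincar\'e kinematics \cite{kgn,gm},
where the Lorentz parameter acting on one particle depends on the momenta of
the rest. Our theorems do not cover such models, nor laws in which distant
spectators affect a collision. They show that a reversible deformation with
interacting species needs a feature of this kind if it is to depart from
(\ref{cons}) without allowing a perpetuum mobile.

\end{document}
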